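\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}{Observation}
\newtheorem{main-result}{Main Result}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\title{Constant Price of Anarchy for Combinatorial Auctions\\ under Arbitrary Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study combinatorial auctions in which every bidder maximizes the expectation of an arbitrary, private, concave function of value minus payment. Earlier extensions of the smoothness framework to risk aversion rely on a normalization that makes bidders neutral to risk in the allocation. Without it, the guarantees of item bidding fail: simultaneous first-price and second-price auctions of $m$ items have price of anarchy $\Omega(m)$ with only two bidders. We give a prior-free sealed-bid auction that restores these guarantees. Each bidder submits logarithmically many vectors of item bids, and the auctioneer selects one vector per bidder to maximize winning bids minus losing bids. For XOS valuations, the price of anarchy is at most $4$, whatever the risk attitudes. Variants achieve $O(\log\log m)$ for subadditive and $O(k)$ for MPH-$k$ valuations. The bounds extend beyond expected utility, to preferences that respect second-order stochastic dominance.
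\end{abstract}

\section{Introduction}

The simplest way to sell $m$ items is to hold a separate sealed-bid auction for each of them. This is not truthful, and a bidder cannot even express her valuation. Nevertheless, the \emph{price of anarchy}, the worst ratio of optimal welfare to equilibrium welfare, is a small constant for complement-free valuations \cite{CKS08,ST13,FFGL13}. The proofs exhibit a deviation with high expected profit and conclude that the equilibrium must be similarly profitable. This step needs risk neutrality. A risk-averse bidder may reject a deviation that multiplies her expected profit if it slightly worsens a rare bad outcome.

In the standard model of risk aversion, a bidder who obtains the set $S$ and pays $p$ has utility $h(v(S)-p)$ for a concave function $h$. Roughgarden, Syrgkanis, and Tardos \cite[Section~9.3]{RST17} list the price of anarchy under risk aversion as an open direction. Kesselheim and Kodric \cite{KK18} showed that many smoothness bounds survive, provided that utilities are normalized to equal $v(S)$ whenever the payment is zero. For one item, this merely rescales $h$. For several items it is a real restriction. A normalized bidder is indifferent between a free bundle worth $1$ and a one percent chance of a free bundle worth $100$.

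We therefore ask: \emph{Does any sealed-bid combinatorial auction with short bids have a constant price of anarchy in the standard model?} We place no bound on the degree of risk aversion, and the auctioneer knows neither the functions $h$ nor the prior. Welfare is the expected sum of values.

\subsection{Our Contribution}

The answer is positive for XOS valuations, which include all submodular ones. Suppose that nonzero values lie in $[1,H]$.

\begin{main-result}\label{mr:pos}
There is a prior-free sealed-bid auction, in which each bidder submits $O(\log H)$ vectors of item bids, whose price of anarchy is at most $4$ for XOS bidders with arbitrary concave utility functions. Variants with bids of polynomial size achieve $O(\log\log m)$ for subadditive valuations and $16k$ for MPH-$k$ valuations.
\end{main-result}

The bounds hold for Bayes-Nash equilibria with independent types and for correlated equilibria under complete information. We assume nothing about overbidding, and the auction pays no subsidies. With real-valued bids, the dependence on $H$ can be removed at a further factor of $4$; then $O(\log m)$ vectors suffice for XOS bidders (Appendix~\ref{app:scale}).

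The auction lets a bidder try an ambitious bid vector while keeping safe ones as fallbacks. This alone is not enough, because a very risk-averse bidder may fill any list of bounded length with hedges against rare events. Two lotteries overcome this. One makes it cheap to give up an entry of the list. The other rewards a bidder's contribution with a higher probability of trading, which she values regardless of her risk attitude.

Some departure from the usual formats is necessary.

\begin{main-result}\label{mr:neg}
Simultaneous first-price auctions have price of anarchy $\Omega(m)$ with two additive bidders, one risk neutral and one with utility function $1-e^{-y}$. The same holds for simultaneous second-price auctions with gross-substitutes valuations.
\end{main-result}

So the composition theorem for smooth mechanisms \cite{ST13} fails in the standard model. For first-price auctions, it fails even for valuations with no interaction between items. The loss also does not come from selecting a bad equilibrium: it occurs in every equilibrium in which the risk-neutral bidder does not overbid (first price) or bids truthfully (second price).

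Our auction is simple in the sense of communication \cite{R14}. Like a package auction, it solves a winner-determination problem exactly, and we do not know how to obtain the same guarantees in polynomial time. We also do not know whether a constant is achievable for subadditive bidders. The constant hidden in the list length is large, and we have not optimized it.

\subsection{Related Work}

Smoothness is due to Roughgarden \cite{R09} and was adapted to mechanisms by Syrgkanis and Tardos \cite{ST13}. For risk-neutral bidders, simultaneous first-price auctions have price of anarchy at most $e/(e-1)$ for XOS \cite{ST13}, $2$ for subadditive \cite{FFGL13}, and $2k$ for MPH-$k$ valuations \cite{FFIILS15}. The closest work to ours is \cite{KK18}, which we discuss in Section~\ref{sec:model}. Risk aversion in single-item auctions has been studied with respect to revenue \cite{MR84,FHH13} and the price of anarchy \cite{ZWW23}.

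Universally truthful mechanisms are unaffected by risk attitudes. They give the best prior-free guarantees with polynomial communication that we know of in our model: $O(\log\log m)$ for XOS \cite{RS26} and $O((\log\log m)^3)$ for subadditive valuations \cite{AKS21}. We improve both ratios and use a single round, but under a weaker solution concept. A weaker concept is unavoidable in a single round, since no simultaneous protocol with subexponential messages achieves ratio $m^{1/4-\Omega(1)}$ on all XOS profiles \cite{DNO14}. If the prior is known, sequential posted prices achieve $2$ for XOS \cite{FGL15} and $O(\log\log m)$ for subadditive valuations \cite{DKL20}. Dughmi and Peres \cite{DP12} make truthful-in-expectation mechanisms robust to risk aversion by insuring the bidders.

We borrow several ideas. Our deviations resemble the profit-target bids of Bernheim and Whinston \cite{BW86}. Rewarding agents in probability goes back to Roth and Malouf \cite{RM79}. Lemma~\ref{lem:basic}(b) parallels the analysis of declared-welfare maximizers in \cite{BLNP14}. The integration over bid levels and the resampling of types follow \cite{ST13}. For subadditive valuations, we adapt the minimax and telescoping argument of D\"utting, Kesselheim, and Lucier \cite{DKL20}.

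\section{Preliminaries}

\subsection{Setting}

There are $n$ bidders and a set $M$ of $m$ items. Bidder $i$ has a type $\theta_i=(v_i,h_i)$. The valuation $v_i\colon 2^M\to\RR_{\ge0}$ is monotone, with $v_i(\emptyset)=0$. Except in the appendix, its values lie in $\{0\}\cup[1,H]$, where $H\ge2$. For a vector $a\in\RR^M$, we write $a(S)=\sum_{j\in S}a_j$.

A valuation is \emph{XOS} if it is a maximum of non-negative additive functions, and \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$. It is \emph{MPH-$k$} if it is a maximum of functions $S\mapsto\sum_{e\subseteq S}\gamma_e$, where $\gamma_e\ge0$ and $e$ ranges over nonempty sets of at most $k$ items.

If bidder $i$ receives $S_i$ and pays $p$, her \emph{profit} is $v_i(S_i)-p$ and her \emph{utility} is $h_i(v_i(S_i)-p)$. The social welfare $\SW=\E[\sum_i v_i(S_i)]$ equals expected profits plus expected revenue. We write $\OPT$ for the expected maximum of $\sum_i v_i(S_i)$ over all allocations.

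\subsection{Solution Concepts}

Types are independent across bidders. An \emph{equilibrium} is a joint distribution of types and actions with two properties.
\begin{enumerate}
\item The actions of the bidders other than $i$ are jointly independent of $\theta_i$.
\item No type of bidder $i$ can increase her expected utility by applying a fixed map to her action.
\end{enumerate}
This includes mixed Bayes-Nash equilibria and, for fixed types, correlated equilibria. In a \emph{$\zeta$-equilibrium}, we only require that no such map yields more than $1+\zeta$ times the type's expected utility. The \emph{price of anarchy} is the supremum of $\OPT/\SW$ over priors and equilibria.

\section{Modeling Risk Aversion}\label{sec:model}

We assume only that $h_i\colon\RR\to\RR$ is concave and non-decreasing, with $h_i(0)=0$ and $h_i(y)>0$ for $y>0$. This allows arbitrarily strong aversion to losses. It also allows the capacitated utilities $\min\{y,C\}$ of \cite{FHH13}, under which profit beyond $C$ is worthless.

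The model of \cite{KK18} instead requires $u(S,0)=v(S)$ for every $S$, where $u(S,p)$ is the utility of receiving $S$ at price $p$. Once a bidder distinguishes between two valuable bundles, the two models have little in common.

\begin{observation}
Let $v$ take two distinct positive values. If $u(S,p)=h(v(S)-p)$ with $h$ concave, and $u(S,0)=v(S)$ for all $S$, then $h(y)=y$ on $[0,v(M)]$.
\end{observation}

Indeed, the concave function $h(y)-y$ vanishes at both ends of this interval and at an interior point.

We use concavity through tangents. For $g>0$, let $s_0$ and $s$ be supergradients of $h$ at $0$ and at $g$. Then $s_0>0$, $0\le s\le s_0$, and
\begin{equation}\label{eq:tangent}
h(y)\le s_0\,y,\qquad h(y)\le h(g)+s\,(y-g)\qquad\text{for all }y\in\RR.
\end{equation}
In our auctions, bidding zero gives utility zero. By the first inequality, every type therefore has non-negative expected profit in every $\zeta$-equilibrium.

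\section{The List Auction}\label{sec:auction}

The auction has an integer parameter $K\ge1$. For XOS bidders, we take $K=1$. Set
\[
\epsilon=\frac1{200},\qquad
R=\left\lceil\frac{4\ln(1+H)}{\epsilon^3}\right\rceil,\qquad
\varphi(c)=1-\epsilon+\epsilon\,\frac{\ln(1+c)}{\ln(1+H)}.
\]
A \emph{bid vector} is a vector $a\in\RR_{\ge0}^M$ with $a(M)\le H$ whose entries are multiples of $\epsilon^2/(m(K+1))$. The \emph{score} of a profile $\mathbf b=(b_1,\dots,b_n)$ of bid vectors is
\[
\Phi(\mathbf b)=(K+1)\sum_{j\in M}\max_i b_{ij}-K\sum_i b_i(M).
\]
This is the sum of the winning bids minus $K$ times the sum of the losing bids. Profiles are ranked by score, with ties broken lexicographically.

\begin{definition}[List Auction]
Each bidder $i$ submits a list $(a_i^1,\dots,a_i^R)$ of bid vectors.
\begin{enumerate}
\item Draw $t_i\in\{1,\dots,R\}$ uniformly and independently for each $i$. Bidder $i$'s \emph{active set} is $L_i=\{0,a_i^1,\dots,a_i^{t_i}\}$.
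\item Select the highest-ranked profile $\mathbf b\in L_1\times\dots\times L_n$.
\item Reserve each item with a positive bid in $\mathbf b$ for its highest bidder, breaking ties by index. Let $T_i$ be the set reserved for $i$, and let $p_i=b_i(T_i)$.
\item Let $\Psi_i=\max_{\mathbf b'_{-i}\in L_{-i}}\Phi(0,\mathbf b'_{-i})$. Bidder $i$'s \emph{contribution} is $c_i=\Phi(\mathbf b)-\Psi_i$. With probability $\varphi(c_i)$, she receives $T_i$ and pays $p_i$. Otherwise she receives nothing and pays nothing.
\end{enumerate}
\end{definition}

A list takes $O(m\log H\cdot\log(mKH))$ bits. The action sets are finite, so equilibria exist for every prior with finite support.

For any bid vector $a$ and any set $S$, define
\[
c_i(a)=\max_{\mathbf b'_{-i}\in L_{-i}}\Phi(a,\mathbf b'_{-i})-\Psi_i,
\qquad
e_i(S)=\sup_{a:\ \mathrm{supp}(a)\subseteq S}\bigl(a(M)-c_i(a)\bigr).
\]
The quantity $e_i(S)$ plays the role of the price of $S$. Both quantities depend only on the \emph{other} bidders' active sets. Note that $c_i=c_i(b_i)$, and that $e_i(S)\ge0$ because we may take $a=0$. Let $q_j=\max_i b_{ij}$, so that $q(M)=\sum_i p_i$.

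\begin{lemma}\label{lem:basic}
For all active sets, all bidders $i$, all bid vectors $a$, and all $S\subseteq M$:
\begin{enumerate}
\item[(a)] $0\le c_i\le(K+1)p_i-Kb_i(M)\le p_i$. In particular, $b_i(M\setminus T_i)\le b_i(M)/(K+1)$.
\item[(b)] $c_i(a)\le a(M)$ and $e_i(S)+c_i\le(K+1)q(S)+p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $\mathbf b'_{-i}$, we have
\begin{equation}\label{eq:marginal}
\Phi(a,\mathbf b'_{-i})-\Phi(0,\mathbf b'_{-i})
=(K+1)\sum_j\Bigl(a_j-\max_{l\ne i}b'_{lj}\Bigr)^+-Ka(M).
\end{equation}
The right-hand side is at most $a(M)$, so $c_i(a)\le a(M)$.

Since $0\in L_i$, we have $c_i\ge0$. Now apply \eqref{eq:marginal} to $\mathbf b$. Only items of $T_i$ give positive terms, so
\[
c_i\le\Phi(\mathbf b)-\Phi(0,\mathbf b_{-i})\le(K+1)p_i-Kb_i(M)\le p_i.
\]
This proves (a). If $a$ is supported on $S$, then \eqref{eq:marginal} gives $\Phi(a,\mathbf b_{-i})-\Phi(0,\mathbf b_{-i})\ge a(M)-(K+1)q(S)$. Hence
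\[
c_i(a)-c_i\ge\Phi(a,\mathbf b_{-i})-\Phi(\mathbf b)\ge a(M)-(K+1)q(S)-p_i,
\]
which proves (b).
\end{proof}

By (a), a vector is selected only if it wins a large part of what it bids on. The bidder can thus bound its profit from below in advance. We say that $a$ \emph{guarantees} $g>0$ to a valuation $v$ if
\[
v(T)-a(T)\ge g\qquad\text{for all $T$ with }a(M\setminus T)\le\frac{a(M)}{K+1}.
\]

\section{Bounded Price of Anarchy for All Risk Attitudes (Main Result~\ref{mr:pos})}\label{sec:positive}

All our upper bounds follow from one theorem. Call $w\in\RR_{\ge0}^M$ \emph{$K$-safe} for $v$ if
\[
v(T)\ge w(T)\qquad\text{for all $T$ with }w(M\setminus T)\le\frac{1+\epsilon}{K+1}\,w(M).
\]

\begin{theorem}\label{thm:main}
Associate with each valuation profile a random tuple $(w_1,\dots,w_n)$ such that $w_i$ is always $K$-safe for $v_i$, and $\sum_i\Pr[w_{ij}>0]\le 2/(K+1)$ for every item $j$. Then every $(1/R)$-equilibrium of the list auction satisfies
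\[
\SW\ge\frac14\,\E\Bigl[\sum_i w_i(M)\Bigr].
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

In the next two lemmas, we fix a $(1/R)$-equilibrium, a bidder $i$, and a type $(v,h)$, and we condition on this type. Write $y=v(T_i)-p_i$ and $f=\varphi(c_i)$. The type's expected utility is $U=\E[f\,h(y)]$, and her expected profit is $\hat u=\E[fy]\ge0$.

The first lemma is the core of the proof. It gives a bound on expected profit of the kind one expects for a risk-neutral bidder, and $h$ does not appear in it.

\begin{lemma}\label{lem:deviation}
Let $V\ge1$, and let $a$ be a bid vector with $a(M)\le V$ that guarantees $g>0$. Let $B$ be the event $c_i(a)\ge c_i+\epsilon V$. Then
\[
\hat u\ge(1-\epsilon)\,g\,\bigl(\Pr[B]-\epsilon\bigr).
\]
\end{lemma}

\begin{proof}
Suppose not. Since $\hat u\ge0$, we then have
\begin{equation}\label{eq:contra}
\Pr[B]>\epsilon\qquad\text{and}\qquad\hat u<(1-\epsilon)\,g\Pr[B].
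\end{equation}

Let $A$ be the event that $a$ would be selected for bidder $i$ if it were added to $L_i$. The ranking of profiles is fixed, so we have the following.
\begin{itemize}
\item Outside $A$, adding $a$ to $L_i$ changes neither the selected profile nor $c_i$.
\item On $A$, the active sets $L_i\cup\{a\}$ and $\{0,a\}$ select the same profile. Bidder $i$ then trades with probability $f'=\varphi(c_i(a))\ge f$, at a profit of at least $g$.
\item With the active set $\{0,a\}$, her profit is never negative.
\end{itemize}
We have $B\subseteq A$. Set $\delta=\epsilon^2/(2\ln(1+H))$. On $B$, the inequality $\ln x\ge1-1/x$ gives
\begin{equation}\label{eq:reward}
f'-f\ge\frac{\epsilon}{\ln(1+H)}\cdot\frac{c_i(a)-c_i}{1+c_i(a)}
\ge\frac{\epsilon}{\ln(1+H)}\cdot\frac{\epsilon V}{1+V}\ge\delta.
\end{equation}
By the choice of $R$ and \eqref{eq:contra}, $\delta\Pr[B]>2/R$.

We consider two deviations. The first \emph{replaces} the list by $(a,\dots,a)$. Its utility satisfies
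\[
U_{\mathrm{rep}}\ge\E[f'h(g);A].
\]
The second \emph{inserts} $a$ at the front, which turns $(a^1,\dots,a^R)$ into $(a,a^1,\dots,a^{R-1})$. Couple its prefix length with the original one by taking $t_i+1$ if $t_i<R$, and $1$ if $t_i=R$. The new active set is then $L_i\cup\{a\}$ or $\{0,a\}$, respectively. Therefore
\[
U_{\mathrm{ins}}\ge\E[f'h(g);A]+\E[f\,h(y);A^c,\,t_i<R].
\]
Take $s_0$ and $s$ as in \eqref{eq:tangent}, and let $\lambda=s/s_0\in[0,1]$. Then
\begin{multline*}
\lambda U_{\mathrm{rep}}+(1-\lambda)U_{\mathrm{ins}}-U\\
\ge\E[f'h(g)-f\,h(y);A]-\E[\lambda f\,h(y);A^c,\,t_i<R]-\E[f\,h(y);A^c,\,t_i=R].
\end{multline*}
By \eqref{eq:tangent} and \eqref{eq:reward}, the three integrands satisfy
\begin{align*}
f'h(g)-f\,h(y)&\ge\delta\,h(g)\,\mathbf 1_B+s\,f\,(g-y)\quad\text{on }A,\\
\lambda f\,h(y)&\le s\,fy,\\
f\,h(y)&\le h(g)+s\,fy.
\end{align*}
The three events partition the probability space, so the terms $s\,fy$ add up to $s\hat u$. We obtain
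\[
\lambda U_{\mathrm{rep}}+(1-\lambda)U_{\mathrm{ins}}-U
\ge h(g)\Bigl(\delta\Pr[B]-\frac1R\Bigr)+s\bigl(g\,\E[f;A]-\hat u\bigr)>\frac{h(g)}R.
\]
The last step uses \eqref{eq:contra} and $\E[f;A]\ge(1-\epsilon)\Pr[B]$.

By Jensen's inequality and \eqref{eq:contra}, $U\le h(\hat u)\le h(g)$. So one of the two deviations yields more than $(1+1/R)U$, a contradiction.
\end{proof}

Next we apply this to scaled copies of a safe vector. Let $\mu=\frac32(1-\epsilon)$ and $\kappa=1-e^{-\mu}-3\epsilon$. We have $\kappa>0.76$, and hence $(1-\epsilon)\kappa>3/4$.

\begin{lemma}\label{lem:safe}
If $w$ is $K$-safe for $v$ and has support $S$, then
\[
\E[e_i(S)+c_i]+\frac{3\hat u}{1-\epsilon}\ge\kappa\,w(M).
\]
\end{lemma}

\begin{proof}
Let $V=w(M)$ and $z=e_i(S)+c_i\ge0$. The case $V=0$ is trivial. If $0<V<1$, then every $T$ in the definition of safety has $v(T)\ge w(T)>0$, and hence $v(T)\ge1$. So $w/V$ is safe as well. We may therefore assume $V\ge1$. Taking $T=M$ shows that $V\le H$.

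Fix $x\in[2\epsilon,1)$, and let $a$ be $xw$ rounded down to the grid. The total rounding error is at most $\epsilon^2/(K+1)$. If $a(M\setminus T)\le a(M)/(K+1)$, then
\[
x\,w(M\setminus T)\le\frac{xV+\epsilon^2}{K+1}\le\frac{1+\epsilon}{K+1}\,xV.
\]
Safety now gives $v(T)\ge w(T)\ge(1-\epsilon)V/2$, and also $v(T)-a(T)\ge(1-x)w(T)$. Thus $a$ guarantees $g=(1-x)(1-\epsilon)V/2$.

Moreover, $c_i(a)-c_i\ge a(M)-z\ge(x-\epsilon)V-z$. So the event $B$ of Lemma~\ref{lem:deviation} occurs whenever $z/V+2\epsilon\le x$. That lemma gives
\[
\Pr\Bigl[\frac zV+2\epsilon\le x\Bigr]\le\epsilon+\frac{X}{1-x},
\qquad\text{where }X=\frac{2\hat u}{(1-\epsilon)^2V}.
\]
This bound holds trivially for $0\le x<2\epsilon$. Integrating the complementary probability over $[0,1-e^{-\mu}]$ gives
\[
\frac{\E[z]}V+2\epsilon\ge1-e^{-\mu}-\epsilon-\mu X.
\]
Since $\mu XV=3\hat u/(1-\epsilon)$, the claim follows.
\end{proof}

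\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw a fresh type profile $\boldsymbol\theta'$ from the prior. Let $(w'_1,\dots,w'_n)$ be its associated tuple, with supports $S'_1,\dots,S'_n$. For each $i$, let $w_i$ be the $i$-th entry of a tuple drawn for the profile $(\theta_i,\boldsymbol\theta'_{-i})$, and let $S_i$ be its support.

The vector $w_i$ is safe for bidder $i$'s real valuation. Given $\theta_i$, it is independent of the play, so Lemma~\ref{lem:safe} applies to each of its realizations. Further, $w_i$ and $w'_i$ have the same distribution, and each is independent of $L_{-i}$. Hence $\E[e_i(S_i)]=\E[e_i(S'_i)]$.

Let $\hat U$ be the total expected profit, and let $P=\E[\sum_i p_i]$. Averaging and summing Lemma~\ref{lem:safe} gives
\[
\kappa\,\E\Bigl[\sum_i w'_i(M)\Bigr]\le\sum_i\E[e_i(S'_i)+c_i]+\frac{3\hat U}{1-\epsilon}.
\]
The sets $S'_i$ are independent of $q$, and each item lies in at most $2/(K+1)$ of them in expectation. By Lemma~\ref{lem:basic}(b),
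\[
\sum_i\E[e_i(S'_i)+c_i]\le(K+1)\sum_i\E[q(S'_i)]+P\le3P.
\]
The expected revenue is at least $(1-\epsilon)P$. Therefore $\kappa\,\E[\sum_i w'_i(M)]\le3\,\SW/(1-\epsilon)$, and the theorem follows from $(1-\epsilon)\kappa>3/4$.
\end{proof}

\subsection{Classes of Valuations}

For a valuation profile, let $(O_1,\dots,O_n)$ denote an optimal allocation.

\begin{corollary}\label{cor:xos}
For XOS bidders, the list auction with $K=1$ has price of anarchy at most $4$.
\end{corollary}

\begin{proof}
Let $w_i$ be an additive function that attains $v_i(O_i)$, restricted to $O_i$. Then $w_i(T)\le v_i(T)$ for all $T$, so $w_i$ is safe. The supports are disjoint, and $w_i(M)=v_i(O_i)$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:mph}
For MPH-$k$ bidders, the list auction with $K=4k-1$ has price of anarchy at most $16k$.
\end{corollary}

\begin{proof}
Let the weights $\gamma_e$ attain $v_i(O_i)$. Set $w_{ij}=\frac12\sum_{e:\,j\in e\subseteq O_i}\gamma_e/|e|$, so that $w_i(M)=v_i(O_i)/2$.

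Every $e\subseteq O_i$ that is not contained in $T$ contributes at least $\gamma_e/(2k)$ to $w_i(M\setminus T)$. If $w_i(M\setminus T)\le w_i(M)/(2k)$, these sets therefore have total weight at most $v_i(O_i)/2$. Then $v_i(T)\ge v_i(O_i)/2\ge w_i(T)$, so $w_i$ is $K$-safe.

Keep $w_i$ with probability $1/(2k)$, replace it by $0$ otherwise, and apply Theorem~\ref{thm:main}.
\end{proof}

For subadditive valuations, we randomize over $K$. Let $D=\lceil\log_2\log_2(4m)\rceil$, $d_r=2^{-2^r}$, and $K_r=2/d_r-1$. Each bidder submits one list for each $r\in\{0,\dots,D-1\}$. The auctioneer draws $r$ uniformly and runs the list auction with parameter $K_r$. Since $K_r<8m$, the bids still have polynomial size.

\begin{corollary}\label{cor:sub}
For subadditive bidders, this auction has price of anarchy at most $16D=O(\log\log m)$.
\end{corollary}

\begin{proof}
Fix a subadditive $v$ and a set $O$. Let $F(d)$ be the maximum of $\E[v(S)]$ over random sets $S\subseteq O$ with $\Pr[j\in S]\le d$ for all $j$. Fix $r$, and write $d=d_r$. For $S\ne\emptyset$, define
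\[
\sigma(S)=\max_{\omega}\ \min\{v(S\setminus X):X\subseteq S,\ \omega(X)\le d\},
\]
where $\omega$ ranges over probability vectors on $S$. The maximum is attained because $v$ takes finitely many values. Set $\sigma(\emptyset)=0$. As $(1+\epsilon)/(K_r+1)\le d$, multiplying a maximizer by $\sigma(S)$ gives a $K_r$-safe vector of total weight $\sigma(S)$, supported within $S$.

By the definition of $\sigma(S)$, for every $\omega$ there is an $X\subseteq S$ with $\omega(X)\le d$ and $v(S\setminus X)\le\sigma(S)$. By the minimax theorem, there is thus a random $X\subseteq S$ that contains each item with probability at most $d$ and always satisfies $v(S\setminus X)\le\sigma(S)$. Subadditivity gives $v(X)\ge v(S)-\sigma(S)$.

Now draw $S$ from a distribution attaining $F(d)$, and then draw $X$. Each item lies in $X$ with probability at most $d^2$. Hence
\[
\E[\sigma(S)]\ge F(d_r)-F(d_{r+1}).
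\]

Carry this out for each bidder with $O=O_i$, and call the resulting function $F_i$. The safe vectors we obtain use each item with total probability at most $d_r=2/(K_r+1)$.

Expected utility is an average over $r$, and a bidder can change one list at a time. So an equilibrium induces an equilibrium for each $r$. By Theorem~\ref{thm:main} and telescoping,
\[
\SW\ge\frac1{4D}\,\E\Bigl[\sum_i\bigl(F_i(d_0)-F_i(d_D)\bigr)\Bigr].
\]
Finally, $F_i(d_0)\ge v_i(O_i)/2$ and $F_i(d_D)\le m\,d_D\,v_i(O_i)\le v_i(O_i)/4$.
\end{proof}

\section{Linear Price of Anarchy for Item Auctions (Main Result~\ref{mr:neg})}

In simultaneous item auctions, each bidder submits a single vector, and each item goes to a highest bidder. The winner pays her own bid or the second-highest bid, depending on the format.

\begin{theorem}\label{thm:lower}
For infinitely many $m$, there are instances with the following properties. Each has two bidders and values polynomial in $m$. Bidder~1 has $h_1(y)=1-e^{-y}$, and bidder~2 is additive and risk neutral.
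\begin{enumerate}
\item[(a)] In simultaneous first-price auctions, with bidder~1 additive, every Bayes-Nash equilibrium in which bidder~2 never bids above her item values has $\SW\le11\,\OPT/m$. Such equilibria exist on arbitrarily fine bid grids.
\item[(b)] In simultaneous second-price auctions, with bidder~1 having a gross-substitutes valuation, every Bayes-Nash equilibrium in which bidder~2 bids truthfully has $\SW\le10\,\OPT/m$. There is a pure equilibrium of this kind in which nobody overbids on any bundle.
\end{enumerate}
\end{theorem}

The idea is that bidder~1 usually wins a safe item and could win all the others cheaply. For each other item, however, there is a rare state in which she wins almost nothing else. Paying for that item hurts her in exactly this state, where her marginal utility is highest. So she leaves these items to a weak opponent.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
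Let $k\ge30$, $\eta=k^{-2}$, $\pi=k^{-6}$, and $Z=3k^5$. Note that $e^{-k}\le\pi\eta$. Bidder~1 has a single type. She minimizes $\Delta=\E[e^{-y}]$, where $y$ is her profit. In both instances her value for all items is $k(k+2)$, so $\OPT\ge k(k+2)$.

\medskip\noindent\emph{Part (a).}
The items are $0,1,\dots,k$. Bidder~1 has value $2k$ for item $0$ and value $k$ for each other item. Bidder~2 has the following types.
\begin{itemize}
\item With probability $1-\pi$, she is \emph{weak}. She has value $0$ for item $0$ and value $1$ for each other item.
\item For each $j\in\{1,\dots,k\}$, with probability $\pi/k$ she has \emph{type $j$}. She has value $0$ for item $j$ and value $Z$ for each other item.
\end{itemize}
Bids are either arbitrary non-negative reals, or the points of $[0,Z]$ on a grid that contains all multiples of $\eta$. Ties are broken arbitrarily.

On a grid, the finite game in which bidder~2 may not overbid has an equilibrium. It is also an equilibrium of the full game, because lowering a bid to the item's value never hurts an additive risk-neutral bidder.

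Consider any equilibrium in which bidder~2 does not overbid. Let $b$ be the random bid vector of bidder~1.

\begin{claim}
We have $\beta:=\sum_{j=1}^k\E[\min\{b_j,1\}]\le6/k$.
\end{claim}

\begin{proof}
By bidding $\eta$ on every item, bidder~1 earns at least $2k-\eta$ against the weak type and at least $k-\eta$ against the others. So, in equilibrium,
\begin{equation}\label{eq:upper}
\Delta\le e^\eta\bigl(e^{-2k}+\pi e^{-k}\bigr)\le\pi e^{-k}(1+2\eta)(1+\eta)\le\pi e^{-k}(1+4\eta).
\end{equation}
A vector with an entry of at least $3k^2$ has non-positive profit against the weak type. It has $\Delta\ge1-\pi$ and is therefore not a best response.

Consequently, type $j$ can earn $kZ-3k^3$ by bidding $3k^2$ on the $k$ items she values. In equilibrium, she must therefore win all of them with probability at least $1-3k^3/Z=1-\eta$.

When she does, bidder~1 earns at most $k-b_j$. The vector $b$ is independent of bidder~2's type, and $e^{b_j}\ge1+\min\{b_j,1\}$. Thus
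\[
\Delta\ge\frac{\pi e^{-k}}k\sum_{j=1}^k\bigl(1+\E[\min\{b_j,1\}]-2\eta\bigr)
=\pi e^{-k}\Bigl(1+\frac\beta k-2\eta\Bigr).
\]
Comparing with \eqref{eq:upper} gives $\beta\le6k\eta=6/k$.
\end{proof}

Suppose the weak type bids $1/k$ on each of the items $1,\dots,k$. By Markov's inequality, she loses at most $k\beta\le6$ of them in expectation, and so earns at least $k-7$. Hence, in equilibrium, she wins at least $k-7$ of these items in expectation.

The welfare given the weak type is therefore at most $2k+7k+k$. The other types contribute at most $\pi mZ\le4$. So $\SW\le11k\le11\,\OPT/m$.

\medskip\noindent\emph{Part (b).}
There is an item $0$, and there are $k$ disjoint pairs of further items, so $m=2k+1$. Bidder~1 has value $2k$ for item $0$, plus $k$ for each pair of which she gets at least one item. This is a sum of unit-demand valuations on disjoint sets, and hence gross substitutes. Bidder~2 has the following types.
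\begin{itemize}
\item With probability $1-\pi$, she is weak, as before.
\item For each paired item $j$, with probability $\pi/(2k)$ she has type $j$. She has value $1$ for $j$, value $0$ for the partner of $j$, and value $Z$ for each other item.
\end{itemize}
Ties are broken by a fixed order of the bidders. Bidder~2 bids truthfully, which is a dominant strategy for her.

By bidding $1/2$ on every item, bidder~1 earns $2k$ against the weak type and $k$ against the others. This gives $\Delta\le e^{-2k}+\pi e^{-k}\le\pi e^{-k}(1+\eta)$.

No vector earns more than $k$ against a type that is not weak. A vector that wins a paired item $j$ against the weak type also wins it against type $j$, and there it earns at most $k-1$. Such a vector has
\[
\Delta\ge\pi e^{-k}\Bigl(1+\frac{e-1}{2k}\Bigr)>\pi e^{-k}(1+\eta),
\]
so it is not a best response.

Among the remaining vectors, bidding $1/2$ everywhere is optimal in every state, and it does not overbid on any bundle. With any best response, $\SW\le2k+2k+\pi mZ\le5k\le10\,\OPT/m$.
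\end{proof}

\section{Beyond Expected Utility}

Many models of risk aversion evaluate a random profit by something other than an expected utility. Say that a preference over random profits \emph{respects dominance} if it strictly prefers $Y$ to $Y'$ whenever
\[
\E[Y]>\E[Y']\qquad\text{and}\qquad\E[\min\{Y,c\}]\ge\E[\min\{Y',c\}]\quad\text{for all }c\in\RR.
\]
One example is the mean plus any positive multiple of the average over the worst five percent of outcomes. A Bayes-Nash equilibrium is now a strategy profile in which no type strictly prefers another mixed strategy.

\begin{theorem}
For priors with finite support, Corollaries~\ref{cor:xos}, \ref{cor:mph}, and~\ref{cor:sub} hold for the Bayes-Nash equilibria of bidders with arbitrary preferences that respect dominance.
\end{theorem}

\begin{proof}
Fix an equilibrium and a type, and let $Y^*$ be her random profit. Let $C$ be the finite set of profits she can obtain in the auction. Consider the following linear program over her mixed strategies:
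\[
\text{maximize }\E[Y]\quad\text{subject to}\quad\E[\min\{Y,c\}]\ge\E[\min\{Y^*,c\}]\ \text{ for all }c\in C.
\]
As functions of $c$, both sides of the constraint are linear between consecutive points of $C$. They are equal below $C$ and constant above it. So the constraints imply the same inequality for all real $c$.

Because her preference respects dominance, her equilibrium strategy is an optimal solution. By linear programming duality, there are multipliers $\nu_c\ge0$ such that it maximizes $\E[h(Y)]$ over all mixed strategies, where
\[
h(y)=y+\sum_{c\in C}\nu_c\bigl(\min\{y,c\}-\min\{0,c\}\bigr).
\]
This function is concave and strictly increasing, with $h(0)=0$. Assigning such a function to every type makes the same strategies an equilibrium in the model of Section~\ref{sec:model}.
\end{proof}

The mean-minus-standard-deviation preferences studied in \cite{KK18} are not covered. They can reject a free lottery with only positive prizes, and so do not respect dominance.

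\appendix
\section{Removing the Bound on Values}\label{app:scale}

We now allow arbitrary non-negative values with $\OPT<\infty$, and arbitrary non-negative real bids. As with ordinary first-price auctions with real bids, we bound the welfare of every equilibrium without asserting that one exists. Following a standard approach \cite{DNS06}, we read a scale off the other bidders' reports and handle a dominant bidder by selling the grand bundle.

Let $N=m/\epsilon^2$. Define $R$, $\varphi$, and $\delta$ with $N$ in place of $H$, so that $R=O(\log m)$. Let $\tau_i=\epsilon\Psi_i/m$. In Step~4 of the list auction, bidder $i$ now trades with probability $\varphi(\min\{c_i/\tau_i,N\})$. Here $0/0=0$, and $c/0=\infty$ for $c>0$.

Each bidder submits a list and a separate bid for the bundle $M$. With probability $1/2$, we run the modified list auction. Otherwise, we sell $M$ in a first-price auction.

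\begin{theorem}
Under the hypothesis of Theorem~\ref{thm:main}, every equilibrium of this auction has $\SW\ge\frac1{16}\E[\sum_i w_i(M)]$. Hence Corollaries~\ref{cor:xos}, \ref{cor:mph}, and~\ref{cor:sub} hold for unbounded values, with an additional factor of $4$.
\end{theorem}

\begin{proof}
An equilibrium induces an equilibrium of each branch. Let $\SW_1$ be the welfare of the list branch and $\SW_2$ that of the bundle branch. Let $G=\E[\max_i v_i(M)]$.

\medskip\noindent\emph{The list branch.}
Lemma~\ref{lem:basic} is unchanged. For fixed $L_{-i}$, the probability of trading is still a non-decreasing function of $c_i$ with values in $[1-\epsilon,1]$.

We claim that Lemma~\ref{lem:deviation} holds for all $V>0$ if $B$ is intersected with the event $\{\tau_i\le V,\ c_i\le\Psi_i\}$. Only the bound $f'-f\ge\delta$ in \eqref{eq:reward} needs checking. If $c_i(a)\le N\tau_i$, then
\[
f'-f\ge\frac{\epsilon}{\ln(1+N)}\cdot\frac{c_i(a)-c_i}{\tau_i+c_i(a)}\ge\frac{\epsilon}{\ln(1+N)}\cdot\frac{\epsilon V}{2V}=\delta.
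\]
Otherwise, the argument of $\varphi$ rises from at most $m/\epsilon=\epsilon N$ to $N$. Then
\[
f'-f\ge\frac{\epsilon}{\ln(1+N)}\cdot\frac{(1-\epsilon)N}{1+N}\ge\delta.
\]

The proof of Lemma~\ref{lem:safe} now applies, without rescaling or rounding, to
\[
z=e_i(S)+c_i+\tau_i\,\mathbf 1[S\ne\emptyset]+v_i(M)\,\mathbf 1[c_i>\Psi_i].
\]
Indeed, $V\le v_i(M)$, so $z<V$ implies both $\tau_i\le V$ and $c_i\le\Psi_i$.

It remains to sum the two new terms in the proof of Theorem~\ref{thm:main}.
\begin{itemize}
\item The number $\tau_i$ depends only on $L_{-i}$, and $\Psi_i\le\Phi(\mathbf b)\le\sum_l p_l$. In expectation, at most $m$ of the sets $S'_i$ are nonempty. So the terms with $\tau_i$ contribute at most $\epsilon P$.
\item By Lemma~\ref{lem:basic}(a), $\sum_i c_i\le\Phi(\mathbf b)$. The event $c_i>\Psi_i$ means $c_i>\Phi(\mathbf b)/2$, so it occurs for at most one bidder. These terms contribute at most $G$.
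\end{itemize}
Thus $\kappa\,\E[\sum_i w_i(M)]\le\frac{3+\epsilon}{1-\epsilon}\SW_1+G$, which implies
\[
\E\Bigl[\sum_i w_i(M)\Bigr]\le5\,\SW_1+2G.
\]

\medskip\noindent\emph{The bundle branch.}
Consider a type of bidder $i$ with $V=v_i(M)>0$, and let $Q_i$ be the highest competing bid. Her equilibrium utility is at most $h(V)\Pr[\text{win}]$. Bidding $V/2$ yields at least $\frac12h(V)\Pr[Q_i<V/2]$. Hence
\[
V\Pr[\text{win}]\ge\frac V2\Pr[Q_i<V/2]\ge\frac V2-\E[Q_i].
\]
Weight this inequality by the probability, given her type, that she has the highest value for $M$, with ties broken by index. Then average over types and sum over bidders. Each $\E[Q_i]$ is at most the expected revenue, which is at most $\SW_2$. So $\SW_2\ge G/2-\SW_2$, that is, $G\le4\,\SW_2$.

Combining the two branches gives $\E[\sum_i w_i(M)]\le5\,\SW_1+8\,\SW_2\le16\,\SW$.
\end{proof}

\end{document}
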